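\documentclass[fleqn,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\title{Evolving Rules Revisited: A Short Proof of Long-Run Selection in Cournot Oligopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the characterization of long-run equilibria that Ding, Weidenholzer and Zhang (2025) obtain for Cournot oligopolies in which firms switch between imitation and myopic best response. It rests on three facts. Best replies never increase a simple distance to the Cournot Nash profile, moves toward the Walrasian quantity are imitated, and stationary probability flows into a set as fast as it flows out. Neither spanning trees nor an outside convergence theorem are needed. The original statement presupposes that the quantity grid creates no asymmetric strict Nash equilibria. We show that such equilibria can exist, and that they are then long-run equilibria as well. Our version covers both cases and coincides with the original whenever the original is true.
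\end{abstract}

\section{Introduction}

Firms that follow rules of thumb can also replace them. Which rule survives matters for the market, because different rules lead to different outputs. In Cournot oligopoly, myopic best response points to the Nash quantity, while imitation of the most profitable firm selects the larger Walrasian quantity \citep{vega}.

\citet{dwz}, henceforth DWZ, let firms move between these two rules. A firm can only adopt a rule that somebody is using, and the best performing rule always has a chance of being adopted. Firms occasionally err, both in their quantities and in their rules. The main result of DWZ, their Proposition~2, identifies the long-run equilibria. Best responders at the Nash quantity and imitators at the Walrasian quantity are always among them. When the two kinds of mistakes are equally frequent, so are imitators at every quantity in an interval.

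The original proof has several layers. It takes convergence of best responses from \citet{kukushkin} and the stability of the Walrasian quantity from \citet{vega}. It then determines all deviations that imitators would copy, through a case analysis of the relative payoff function. Finally it builds minimum cost trees \citep{fw} and applies the tree surgery argument of \citet{ellison}.

We replace these layers by three short arguments. First, every best reply minimizes the distance $\sum_i|q_i-q^N|+|Q-nq^N|$ in the mover's coordinate. This identifies the absorbing sets of best responders. Second, a single comparison of price with marginal cost shows that any move toward the Walrasian quantity is copied. This gives both the stability of that quantity and the interval. Third, in the stationary distribution the flow into any set of states equals the flow out of it. This takes the place of the trees. The complete proof is Appendix~\ref{app:main}, and it invokes none of the results just listed.

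The argument also shows that the statement needs one repair. The Cournot equilibrium is unique when output is continuous, and DWZ carry this uniqueness over to the finite grid on which their firms play. This is harmless under linear demand. With strictly concave demand, however, arbitrarily fine grids can have asymmetric strict equilibria, and best responders never leave these without a mistake. We prove, under the assumptions of DWZ and no others, that every strict equilibrium on the grid is a long-run equilibrium and that the rest of their characterization stands. If no asymmetric strict equilibrium exists, our result is exactly theirs.

\subsection*{Related literature}

The model and the theorem are due to DWZ, who build on the study of rule evolution by \citet{juang} and on the analysis of fixed populations of imitators and best responders by \citet{schipper}. We also take from DWZ the path along which one rule mistake converts the whole industry (Lemma~\ref{lem:rule}). The payoff comparison behind Lemma~\ref{lem:im} is that of \citet{schaffer} and \citet{vega}, applied to any quantity on the way to the Walrasian one. For a single deviator it is contained in Lemma~4 of DWZ. An interval of long-run outputs also arises in \citet{alos}, where imitators have memory.

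Our distance function is twice the weak potential that \citet{ghosh} introduced for discounted-sum dynamics and applied to Tullock contests. Here it serves to locate the absorbing sets on a grid. That discrete quantities can produce several Cournot equilibria is known; see \citet{todd} for linear demand and quadratic costs.

Long-run equilibria go back to \citet{kmr} and \citet{young}. The one-mistake principles in parts (ii) and (iii) of Lemma~\ref{lem:flow} are essentially those of \citet{ns}. Other approaches that bypass tree constructions include \citet{ellison}, \citet{fi} and \citet{blr}. We claim no novelty for flow balance as a tool, and we prove the version that we use.

Section~\ref{sec:model} sets out the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:main} proves the main result. Appendix~\ref{app:extra}, which that proof does not use, computes the endpoints of the interval and treats linear demand.

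\section{The model}\label{sec:model}

\subsection{The base game}

There are $n\ge2$ firms. A firm that produces $q$ when industry output is $Q$ earns
\[
\pi(q,Q)=p(Q)q-c(q).
\]
Inverse demand $p$ is twice differentiable on $[0,Q_{\max}]$, with $p'<0$ and $p''\le0$ there, and it vanishes on $[Q_{\max},\infty)$. The cost function $c$ is twice differentiable, with $c'>0$, $c''\ge0$ and $c'(0)<p(0)$.

Let $q^N$ and $q^W$ be the Cournot Nash and Walrasian quantities of the game with continuous output, and put $Q^N=nq^N$. As usual, $0<q^N<q^W$, and the two quantities are determined by
\begin{equation}\label{eq:foc}
p(Q^N)+q^Np'(Q^N)=c'(q^N),\qquad p(nq^W)=c'(q^W).
\end{equation}
Since $c'>0$, we have $Q^N<nq^W<Q_{\max}$.

Firms choose from a grid $\Gamma=\{0,\lambda,\dots,\nu\lambda\}$ that contains $q^N$ and $q^W$. From now on, best replies are taken within $\Gamma$. We write $\E$ for the set of \emph{strict} Nash equilibria on the grid, that is, the profiles in $\Gamma^n$ at which each firm's output is its unique best reply. The word ``between'' always includes the endpoints.

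\subsection{The dynamic process}

In each period every firm has an output and a rule, either $BR$ or $IM$. After the period, a firm may revise its rule with probability $\gamma\in(0,1)$, and it may then revise its output with probability $\theta\in(0,1)$. Whatever is not revised stays as it is. All random draws are independent across firms and periods.

\subsubsection{Action revision}

Under $BR$, a revising firm plays a best reply to its rivals' total output in the last period. Under $IM$, it plays a quantity that earned the highest profit in the last period. If there are ties, each candidate has positive probability.

\subsubsection{Rule revision}

Each firm counts the periods since its last rule revision, up to a cap $M$. Its \emph{performance} is its average profit over that many most recent periods. Firms may use different criteria for revising rules, provided that these obey two principles.

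\medskip\noindent
\textbf{\textit{No-Birth} (\textit{NB}).} Only a rule that some firm currently uses can be adopted.

\medskip\noindent
\textbf{\textit{Survival-of-the-Fittest} (\textit{SF}).} The rule of any firm with maximal performance is adopted with positive probability.

\subsection{Mistakes and long-run equilibria}

A state records the outputs, rules and counters of the last $M$ periods. The process described so far is a Markov chain $P$ on the finite set $\mathcal S$ of records that can occur. An \emph{absorbing set} is a minimal nonempty set of states that $P$ cannot leave.

In the perturbed chain $P^\varepsilon$, a firm revising its output makes an \emph{action mistake} with probability $\varepsilon$. A firm revising its rule makes a \emph{rule mistake} with probability $\varepsilon^\eta$, where $\eta\ge1$. A mistake is a draw from a fixed distribution with full support on the quantities or on the rules. The invariant distribution $\mu_\varepsilon$ of $P^\varepsilon$ tends to a limit $\mu^*$ as $\varepsilon\to0$. The states in the support $Z'$ of $\mu^*$ are the \emph{long-run equilibria} (LRE). Because $\mu^*$ is invariant under $P$, the set $Z'$ is a nonempty union of absorbing sets. We call these absorbing sets LRE too.

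A \emph{path} is a finite sequence of successive states that is possible under $P^\varepsilon$. Its \emph{cost} is the least value of $a+\eta b$ such that it can be realized with $a$ action mistakes and $b$ rule mistakes. A path of cost $r$ has probability of exact order $\varepsilon^r$, and any nonzero cost is at least $1$. For absorbing sets we write
\[
\Omega\to\Omega'\quad\text{if some path of cost at most $1$ leads from $\Omega$ to $\Omega'$.}
\]
A family $\K$ of absorbing sets is \emph{closed} if $\Omega\in\K$ and $\Omega\to\Omega'$ imply $\Omega'\in\K$. The following lemma is our only tool for identifying LRE.

\begin{lemma}\label{lem:flow}
\leavevmode
\begin{enumerate}
\item Let $A\subset\mathcal S$, and suppose that every path from $A$ to its complement costs at least $r>0$. If a path of cost at most $r$ leads from an LRE state outside $A$ into $A$, then a path of cost $r$ leads from an LRE state in $A$ out of $A$.
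\item If $\Omega$ is LRE and $\Omega\to\Omega'$, then $\Omega'$ is LRE.
\item If $\K$ is closed, $\Omega\notin\K$, and $\Omega\to\Omega'$ for some $\Omega'\in\K$, then $\Omega$ is not LRE.
\end{enumerate}
\end{lemma}

Part (i) says that an inflow of order $\varepsilon^r$ must be matched by an outflow of the same order. The other two parts are applications with $r=1$.

\section{Results}\label{sec:results}

For a profile $\bm q\in\Gamma^n$ and a rule $\rho$, let $\mon(\bm q,\rho)$ be the set of states in which the firms produce $\bm q$ and all use $\rho$ in each of the $M$ recorded periods. We write $\mon(q,\rho)$ when $\bm q=(q,\dots,q)$. States in such a set differ only in their counters. They can be reached from one another without mistakes, by holding outputs fixed and timing the rule revision opportunities suitably.\footnote{We let a counter restart at each rule revision opportunity. If it restarts only when the rule actually changes, read $\mon(\bm q,\rho)$ as the one such state in which all recorded counters equal $M$. The proofs are unaffected.}

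We begin with an industry of best responders.

\begin{lemma}\label{lem:br}
\leavevmode
\begin{enumerate}
\item Every best reply to a total rival output $R$ lies between $q^N$ and $Q^N-R$. In particular, $(q^N,\dots,q^N)\in\E$.
\item From any profile, some sequence of best replies, made by one firm at a time, leads to a profile in $\E$. Every profile in $\E$ has total output $Q^N$.
\end{enumerate}
\end{lemma}

Thus a best responder compromises between producing its own Nash quantity and restoring the Nash total. The absorbing sets follow at once.

\begin{proposition}\label{prop:abs}
The absorbing sets are $\mon(q,IM)$ for $q\in\Gamma$ and $\mon(\bm e,BR)$ for $\bm e\in\E$.
\end{proposition}

We next describe the transitions that we need. Among imitators, a mistake in the direction of the Walrasian quantity spreads, and a single mistake away from that quantity does not.

\begin{lemma}\label{lem:im}
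\leavevmode
\begin{enumerate}
\item If $q,q'\in\Gamma$ and $q'$ lies between $q$ and $q^W$, then $\mon(q,IM)\to\mon(q',IM)$.
\item If $\eta>1$, the family consisting of $\mon(q^W,IM)$ alone is closed.
\end{enumerate}
\end{lemma}

Among best responders, one firm's extra output can be offset by a rival. The next lemma is only needed when $\E$ has more than one element.

\begin{lemma}\label{lem:chain}
For all $\bm e,\bm e'\in\E$, a chain of arrows $\to$ leads from $\mon(\bm e,BR)$ to $\mon(\bm e',BR)$.
\end{lemma}

Finally, rules cannot be told apart by performance while all firms produce the same quantity.

\begin{lemma}\label{lem:rule}
If $\rho\ne\rho'$, a path of cost $\eta$ leads from $\mon(q,\rho)$ to $\mon(q,\rho')$, for every $q\in\Gamma$.
\end{lemma}

We can now state the main result.

\begin{proposition}\label{prop:main}
Let $B=\bigcup_{\bm e\in\E}\mon(\bm e,BR)$.
\begin{enumerate}
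\item If $\eta>1$, then
\[
Z'=B\cup\mon(q^W,IM).
\]
\item If $\eta=1$, there are thresholds $\underline q\le q^N<q^W\le\overline q$ such that
\[
Z'=B\cup\bigcup_{q\in\Gamma\cap[\underline q,\overline q]}\mon(q,IM).
\]
\end{enumerate}
\end{proposition}

If $(q^N,\dots,q^N)$ is the only strict equilibrium on the grid, then $B=\mon(q^N,BR)$ and this is Proposition~2 of DWZ. Their proof takes the equilibrium on the grid to be unique, so it concerns this case. In every other case $B$ is strictly larger than $\mon(q^N,BR)$, and their statement omits some LRE.

The thresholds that DWZ report in a separate remark can be recovered as well. For $q<q^W$, let $h(q)$ be the unique $x>q^W$ with $p((n-1)q+x)(x-q)=c(x)-c(q)$.

\begin{rmk}
Let $\eta=1$. If $n\ge3$, $\nu\lambda\ge Q_{\max}$ and $\lambda$ is small enough, one can take $[\underline q,\overline q]=[0,h(0)]$. If $n=2$ and $\E=\{(q^N,q^N)\}$, one can take $[\underline q,\overline q]=[q^N,h(q^N)]$.
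\end{rmk}

Two examples show that both possibilities for $\E$ occur.

\begin{example}\label{ex:linear}
If $p$ is linear on $[0,Q_{\max}]$, then $\E=\{(q^N,\dots,q^N)\}$ for every admissible cost function and grid (Appendix~\ref{app:extra}). The statement of DWZ then holds as written. This covers their numerical example.
\end{example}

\begin{example}\label{ex:counter}
Let $n=2$, $p(Q)=\max\{660-8Q-Q^2,0\}$ and $c(q)=100q$. All assumptions hold, and \eqref{eq:foc} gives $q^N=7$ and $q^W=10$. Take any grid containing these quantities, and let $d=\pm\lambda$. By Lemma~\ref{lem:br}(i), a best reply to $7-d$ is either $7$ or $7+d$. Moreover,
\[
\pi(7+d,14)-\pi(7,14-d)=252(7+d)-7(252+36d-d^2)=7d^2>0.
\]
Hence $(7+\lambda,7-\lambda)\in\E$. By Proposition~\ref{prop:main}, best responders at this asymmetric profile form an LRE, however fine the grid.
\end{example}

\section{Conclusion}\label{sec:conclusion}

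Both rules survive in the long run because the two populations are linked in each direction at the same cost, one rule mistake. Action mistakes then determine which outputs are seen under each rule. Flow balance turns this reasoning directly into a proof. The quantity grid matters only for best responders, who may share the Nash total unequally.

We have not treated the extension to aggregative games that DWZ outline. Lemmata~\ref{lem:flow} and~\ref{lem:rule} do not depend on Cournot payoffs, so the work in such an extension lies in finding counterparts of the other three.

\appendix
\section{Appendix: Main Proofs}\label{app:main}

\subsection{Flow balance and absorbing sets}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:flow}}]
(i) Let the given path have $k$ steps, and put $T=(P^\varepsilon)^k$. Since $\mu_\varepsilon T=\mu_\varepsilon$,
\[
\sum_{\omega\notin A}\mu_\varepsilon(\omega)\,T(\omega,A)=\sum_{\omega\in A}\mu_\varepsilon(\omega)\,T(\omega,\mathcal S\setminus A).
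\]
For small $\varepsilon$, the given path makes the left side at least a positive multiple of $\varepsilon^r$. On the right, every $T(\omega,\mathcal S\setminus A)$ is $O(\varepsilon^r)$. The term of $\omega$ is therefore $o(\varepsilon^r)$ unless $\mu^*(\omega)>0$ and some path from $\omega$ out of $A$ costs exactly $r$. So such an $\omega\in A$ exists.

(ii) If $\Omega'\ne\Omega$, apply (i) with $A=\Omega'$ and $r=1$.

(iii) Let $A$ be the set of states reachable from members of $\K$ at cost at most $1$. Leaving $A$ requires a mistake, so it costs at least $1$. As $\K$ is closed, the only absorbing sets that meet $A$ are its members. Thus $\Omega$ lies outside $A$, and every LRE state in $A$ lies in a member of $\K$. By the definition of $A$, no path of cost $1$ from such a state ends outside $A$. By (i) with $r=1$, $\Omega$ cannot be LRE.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:br}}]
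(i) For $Q<Q_{\max}$, marginal profit is $p(Q)+qp'(Q)-c'(q)$. This is strictly decreasing in $q$ and in $Q$, and it vanishes at $(q^N,Q^N)$. For $Q>Q_{\max}$, marginal profit is $-c'(q)<0$. Hence $\pi(q,q+R)$ is strictly increasing while $q$ is below both $q^N$ and $Q^N-R$, and strictly decreasing once $q$ is above both. These two numbers are multiples of $\lambda$. So a grid point that is not between them earns less than the nearer of the two, which is then also a grid point. For $R=(n-1)q^N$ the two numbers coincide, and $q^N$ is the unique best reply.

(ii) Define
\[
L(\bm q)=\sum_{j=1}^n|q_j-q^N|+|Q-Q^N|.
\]
If the rivals of firm $i$ produce $R$ in total, the part of $L$ that depends on $q_i$ is
\[
|q_i-q^N|+|q_i-(Q^N-R)|.
\]
It is minimal exactly when $q_i$ lies between $q^N$ and $Q^N-R$. By (i), a best reply therefore never raises $L$.

Suppose $Q\ne Q^N$. For some firm $i$, the number $q_i-q^N$ has the same strict sign as $Q-Q^N=q_i-(Q^N-R)$. Then $q_i$ is not between $q^N$ and $Q^N-R$, so every best reply of firm $i$ differs from $q_i$ and strictly lowers $L$. In particular, profiles in $\E$ have total $Q^N$.

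Among the profiles reachable from the initial one by successive best replies, consider those that minimize $L$. By the last paragraph, all of them have total $Q^N$. If at one of them some firm had a best reply other than its current output, playing it would give a minimizer with a different total. Hence every minimizer belongs to $\E$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:abs}}]
Each listed set is absorbing: its states communicate, \textit{NB} preserves the common rule, and that rule prescribes the current outputs. It remains to reach one of them from an arbitrary state without mistakes. By \textit{SF}, all firms may adopt the rule of one firm with maximal performance, and by \textit{NB} they keep it. If the rule is $IM$, they may all copy the same most profitable quantity. If it is $BR$, they may revise one at a time and reach $\E$ by Lemma~\ref{lem:br}. After $M$ further periods the state lies in a listed set.
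\end{proof}

\subsection{Transitions and long-run equilibria}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:im}}]
Let $q'\ne q$ lie between $q$ and $q^W$. Consider a profile in which both $q$ and $q'$ occur, and no other quantity does. Then
\begin{equation}\label{eq:adv}
\pi(q',Q)-\pi(q,Q)=\int_q^{q'}\bigl(p(Q)-c'(x)\bigr)\,dx>0.
\end{equation}
Indeed, if $q<q'\le q^W$, then $Q<nq^W$, and so $p(Q)>p(nq^W)=c'(q^W)\ge c'(x)$ on the range of integration. If $q>q'\ge q^W$, these inequalities and the direction of integration are all reversed.

(i) Let one firm switch from $q$ to $q'$ by mistake. By \eqref{eq:adv}, all others may then copy it.

(ii) When $\eta>1$, a path of cost at most $1$ from $\mon(q^W,IM)$ contains no rule mistake and at most one action mistake, say to $q$. All firms remain imitators, and only $q$ and $q^W$ are ever produced. By \eqref{eq:adv} with $q'=q^W$, the $n-1$ firms that did not err keep producing $q^W$. The path therefore reaches no other absorbing set.
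\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:chain}}]
Call a grid point $q\le Q^N$ \emph{sustainable} if it is the unique best reply to $Q^N-q$. By Lemma~\ref{lem:br}, $\E$ consists of the profiles of sustainable quantities with total $Q^N$. At this total, a firm that moves from $q$ to $q+d$ gains
\[
d\,p(Q^N+d)+q\bigl[p(Q^N+d)-p(Q^N)\bigr]-\bigl[c(q+d)-c(q)\bigr].
\]
This gain is nonincreasing in $q$ if $d>0$, and nondecreasing in $q$ if $d<0$. So a grid point between two sustainable quantities is sustainable: each of its upward deviations is feasible and unprofitable at the smaller one, and each downward deviation at the larger one.

If $\bm e\ne\bm e'$, their totals agree, so there are firms $i,j$ with $e_i<e_i'$ and $e_j>e_j'$. Both $e_i+\lambda$ and $e_j-\lambda$ are sustainable. Let firm $i$ move to $e_i+\lambda$ by mistake. The best reply of firm $j$ is then $e_j-\lambda$. Playing it gives a profile in $\E$ that is closer to $\bm e'$, and we repeat.
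\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:rule}}]
Let no firm revise its output, and let one firm adopt $\rho'$ by mistake. Every firm has performance $\pi(q,nq)$. By \textit{SF}, all other firms may adopt $\rho'$ in the next period, and by \textit{NB} they keep it.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:main}}]
Let $A_{IM}$ and $A_{BR}$ be the sets of states in which all firms currently use $IM$ and $BR$, respectively. By \textit{NB}, leaving either set costs at least $\eta$.

Suppose $A_{IM}$ contains an LRE state. Then $\mon(q^W,IM)$ is LRE by Lemmata~\ref{lem:im}(i) and~\ref{lem:flow}(ii). Lemma~\ref{lem:rule} gives a path of cost $\eta$ from there into $A_{BR}$, so $A_{BR}$ contains an LRE state by Lemma~\ref{lem:flow}(i).

Suppose $A_{BR}$ contains an LRE state. Then $B\subseteq Z'$ by Lemmata~\ref{lem:chain} and~\ref{lem:flow}(ii). Lemma~\ref{lem:rule} gives a path of cost $\eta$ from $\mon(q^N,BR)$ into $A_{IM}$, so $A_{IM}$ contains an LRE state by Lemma~\ref{lem:flow}(i).

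By Proposition~\ref{prop:abs}, one of the two suppositions holds, and hence both do. Thus $B\subseteq Z'$, and $q^W$ belongs to
\[
I=\{q\in\Gamma:\mon(q,IM)\text{ is LRE}\}.
\]
It remains to determine $I$.

\medskip\noindent\textbf{Case 1: $\eta>1$.} By Lemma~\ref{lem:im}, the family $\{\mon(q^W,IM)\}$ is closed and every other $\mon(q,IM)$ has an arrow into it. Lemma~\ref{lem:flow}(iii) gives $I=\{q^W\}$.

\medskip\noindent\textbf{Case 2: $\eta=1$.} Now Lemma~\ref{lem:rule} gives $\mon(q^N,BR)\to\mon(q^N,IM)$, so $q^N\in I$ by Lemma~\ref{lem:flow}(ii). By Lemmata~\ref{lem:im}(i) and~\ref{lem:flow}(ii), $I$ contains every grid point between $q^W$ and any of its elements. Hence $I=\Gamma\cap[\underline q,\overline q]$, where $\underline q=\min I\le q^N$ and $\overline q=\max I\ge q^W$.
\end{proof}

\section{Appendix: Thresholds and Linear Demand}\label{app:extra}

\begin{proof}[\textbf{Proof of the Remark}]
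Put
\[
s(q,q')=\int_0^1c'\bigl(q+u(q'-q)\bigr)\,du,\qquad F(q,q')=p\bigl((n-1)q+q'\bigr)-s(q,q').
\]
The function $s$ is continuous, positive, symmetric and nondecreasing in each argument. So $F$ is continuous and nonincreasing in each argument, strictly so where the price is positive. For $q<q^W$ we have $F(q,q^W)>0>F(q,Q_{\max})$. Thus $F(q,\cdot)$ has a unique zero, which is $h(q)\in(q^W,Q_{\max})$, and $F(q,q')\ge0$ exactly when $q'\le h(q)$.

A lone firm at $q'$ earns $(q'-q)F(q,q')$ more than its rivals at $q$. It can be copied if this amount is nonnegative, and it is never copied otherwise. Hence, for $q'\ne q$, one action mistake can lead from $\mon(q,IM)$ to $\mon(q',IM)$ if and only if
\begin{equation}\label{eq:crit}
(q'-q)F(q,q')\ge0.
\end{equation}

For an interval $J\ni q^W$, let $\K(J)$ consist of the sets $\mon(\bm e,BR)$ with $\bm e\in\E$ and the sets $\mon(q,IM)$ with $q\in\Gamma\cap J$. If $\K(J)$ is closed, then $I\subseteq J$ by Lemmata~\ref{lem:im}(i) and~\ref{lem:flow}(iii). To check closedness, we need only consider paths that end among imitators. By \textit{NB}, such a path with a single action mistake also starts among imitators.

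\medskip\noindent\textbf{Case 1: $n\ge3$.} We first show that $\K([0,h(0)])$ is closed. If \eqref{eq:crit} holds with $q'>q$, then $F(0,q')\ge F(q,q')\ge0$, so $q'\le h(0)$. On a path whose only mistake is a rule mistake, each output is an initial output or a best reply. A best reply $y>0$ earns at least as much as zero output, so $p(y)\ge s(0,y)$ and again $y\le h(0)$. This bound also covers the outputs in any $\bm e\in\E$. Closedness follows, and so $\max I\le h(0)<\nu\lambda$.

Suppose that $\min I>0$ along a sequence of grids with $\lambda\to0$. Then $\min I-\lambda$ and $\max I+\lambda$ are grid points outside $I$. By \eqref{eq:crit} and Lemma~\ref{lem:flow}(ii),
\[
F(\min I,\max I+\lambda)<0<F(\max I,\min I-\lambda).
\]
Along a subsequence, $\min I\to a\le q^N$ and $\max I\to b\ge q^W$. In the limit,
\[
p\bigl((n-1)a+b\bigr)\le s(a,b)\le p\bigl((n-1)b+a\bigr).
\]
This is impossible, since $(n-1)a+b<(n-1)b+a$, $s(a,b)>0$, and $p$ is strictly decreasing where it is positive. So $0\in I$ for small $\lambda$. Applying \eqref{eq:crit} with $q=0$ gives $I=\Gamma\cap[0,h(0)]$.

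\medskip\noindent\textbf{Case 2: $n=2$ and $\E=\{(q^N,q^N)\}$.} Let $H=h(q^N)$ and $J=[q^N,H]$. Since $q^N\in I$, \eqref{eq:crit} gives $\Gamma\cap J\subseteq I$. It remains to show that $\K(J)$ is closed. Now $F$ is symmetric and $F(q^N,H)=0$. So for $q\in J$,
\begin{equation}\label{eq:duo}
F(q,q')>0\ \text{ if } q'<q^N,\qquad F(q,q')<0\ \text{ if } q'>H.
\end{equation}
By \eqref{eq:crit}, one action mistake cannot lead out of $\K(J)$.

Consider a path from $\K(J)$ to $\mon(q',IM)$ whose only mistake is a rule mistake. By \textit{NB}, some firm uses $IM$ in every period from the mistake on. We claim that throughout the path
\begin{equation}\label{eq:inv}
|q_1-q^N|\le H-q^N,\qquad |q_2-q^N|\le H-q^N,\qquad \max\{q_1,q_2\}\ge q^N.
\end{equation}
This holds until the mistake. The first two inequalities persist because inertia and imitation repeat existing outputs, while a best reply is no farther from $q^N$ than the rival's output, by Lemma~\ref{lem:br}(i).

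For the third, suppose first that both outputs are at least $q^N$. Then so is the imitator's next output. Otherwise, say $q_1\ge q^N>q_2$. By \eqref{eq:duo} firm~1 earns strictly more than firm~2. It therefore repeats $q_1$ or plays a best reply to $q_2$, which is at least $q^N$ by Lemma~\ref{lem:br}(i). This proves \eqref{eq:inv}, and at the end of the path it gives $q'\in J$.
\end{proof}

\begin{proof}[\textbf{Proof of the claim in Example~\ref{ex:linear}}]
A profile in $\E$ other than $(q^N,\dots,q^N)$ has total $Q^N$, so it has outputs on both sides of $q^N$. By the proof of Lemma~\ref{lem:chain}, both $q^N+\lambda$ and $q^N-\lambda$ are then sustainable. Thus $\pi(q^N+d,Q^N)>\pi(q^N,Q^N-d)$ for $d=\pm\lambda$. Adding the two inequalities gives
\[
q^N\bigl[2p(Q^N)-p(Q^N-\lambda)-p(Q^N+\lambda)\bigr]>c(q^N+\lambda)+c(q^N-\lambda)-2c(q^N)\ge0.
\]
Since $Q^N+\lambda\le nq^W<Q_{\max}$, the left side is zero under linear demand, a contradiction.
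\end{proof}

\end{document}
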